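\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GMC}{\mathrm{GMC}}

\begin{document}

\title[The Gaussian Moments Conjecture for ternary cubics]
{The Gaussian Moments Conjecture\\ for cubic polynomials in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
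We classify the complex polynomials $P$ of degree at most three in three
standard Gaussian variables whose positive powers all have expectation zero.
Up to a complex orthogonal change of coordinates, $P$ is either a sum of
monomials of positive weight or a member of one explicit exceptional family.
It follows that $\E(RP^m)=0$ for every polynomial $R$ and every $m>3\deg R$,
and this bound is sharp. This settles the last open pair of dimension and
degree in the Gaussian Moments Conjecture. The conjecture holds in $n$
variables and degree at most $d$ exactly when $n\le2$, or $d\le2$, or
$(n,d)=(3,3)$. The main step works in every dimension and degree. It uses the
$V$-filtration to show that vanishing moments force a special degeneration of
$P$ at infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\E$ for expectation with respect to the standard Gaussian measure on
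$\mathbb R^n$. Say that $P\in\C[x_1,\dots,x_n]$ has \emph{vanishing moments} if
$\E(P^m)=0$ for all $m\ge1$. The Gaussian Moments Conjecture of Derksen, van
den Essen and Zhao \cite{DvdEZ} predicts that such a $P$ satisfies
\begin{equation}\label{eq:gmc}
  \E(RP^m)=0\qquad\text{for each polynomial $R$ and all large $m$.}
\end{equation}
Let $\GMC(n,d)$ denote this statement for $P$ of degree at most $d$ in $n$
variables. No bound is placed on the degree of $R$.

The conjecture is true in one variable \cite[Prop.~4.2]{DvdEZ}, and Wilson
\cite{Wilson} proved it in two variables. The quadratic case is elementary in
every dimension (Lemma \ref{lem:quadratic}). Long \cite{Long} disproved
$\GMC(4,3)$ and $\GMC(3,4)$ by explicit examples. Exactly one pair $(n,d)$ is
left undecided by these results: is there a cubic counterexample in three
variables? We show that there is none.

Put $Q=\frac12(x_1^2+\dots+x_n^2)$. For $n=3$, \emph{null coordinates} are
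complex linear coordinates $Z,W,T$ such that
\[
  Q=ZW+\tfrac12T^2 .
\]
An example is $Z=(x_1+ix_2)/\sqrt2$, $W=(x_1-ix_2)/\sqrt2$, $T=x_3$. The
\emph{weight} of $Z^aW^bT^c$ is $a-b$. In two variables, vanishing moments
force all weights of $P$ to have the same strict sign \cite{Wilson}. For
cubics in three variables one further family occurs.

\begin{theorem}\label{thm:main}
A polynomial $P\in\C[x_1,x_2,x_3]$ of degree at most three has vanishing
moments if and only if, in suitable null coordinates, either
\begin{enumerate}
\item[(a)] all monomials of $P$ have positive weight, or
\item[(b)] $P=W+\gamma ZT-\frac12\gamma^2Z^3$ for some $\gamma\ne0$.
\end{enumerate}
For such $P$ and every polynomial $R$,
\[
  \E(RP^m)=0\qquad\text{whenever } m>3\deg R,
\]
and this bound is sharp for every value of $\deg R$. In particular $\GMC(3,3)$
holds.
\end{theorem}

Hence Long's examples are optimal in both dimension and degree, and
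$\GMC(n,d)$ is now decided for all $n$ and $d$ (Corollary \ref{cor:table}).

The proof draws on several earlier ideas. Duistermaat and van der Kallen
\cite{DvdK} studied vanishing moments on a torus through a resolution at
infinity. Kashiwara \cite{Kashiwara} bounded the roots of $b$-functions by
combining resolution with direct images. Noncharacteristic conditions at
infinity are standard in the study of polynomial maps; see
\cite{Parusinski}. The use of Lagrange inversion for polynomials linear in $W$
underlies Long's examples \cite{Long}.

Section \ref{sec:prelim} treats the families (a) and (b). Section
\ref{sec:triangular} classifies the cubics of a special triangular shape.
Section \ref{sec:infinity} proves the general obstruction at infinity, and
Section \ref{sec:cubics} works out its meaning for ternary cubics. The theorem
is proved in Section \ref{sec:proof}, and Section \ref{sec:remarks} gives some
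consequences.

\section{Moments and the two families}\label{sec:prelim}

Integration by parts gives
\begin{equation}\label{eq:parts}
  \E\bigl(\operatorname{div}\eta-\eta(Q)\bigr)=0
\end{equation}
for every polynomial vector field $\eta$. Equivalently,
$\E(x_iF)=\E(\partial_iF)$ for all $i$ and $F$. By induction on the degree,
this and $\E(1)=1$ determine $\E$. Therefore $\E$ is invariant under every
polynomial automorphism of $\C^n$ that preserves $Q$ and has Jacobian
determinant $\pm1$. In particular, in all null coordinates,
\begin{equation}\label{eq:moments}
  \E(Z^aW^bT^c)=\delta_{ab}\,a!\,\E(x_3^c).
\end{equation}

\begin{lemma}[The two families]\label{lem:families}
In case \textup{(a)}, $\E(RP^m)=0$ for $m>\deg R$. In case \textup{(b)},
$\E(RP^m)=0$ for $m>3\deg R$, while $\E(W^kP^{3k})\ne0$ for all $k\ge0$. In
both cases $P$ has vanishing moments.
\end{lemma}

\begin{proof}
In case (a), all weights of $RP^m$ are at least $m-\deg R$, so
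\eqref{eq:moments} applies. For case (b), consider the automorphism
\[
  \varphi_\gamma(Z,W,T)=
  \bigl(Z,\ W+\gamma ZT-\tfrac12\gamma^2Z^3,\ T-\gamma Z^2\bigr).
\]
It preserves $Q$, has Jacobian determinant $1$, and has inverse
$\varphi_{-\gamma}$. Since $P=W\circ\varphi_\gamma$,
\[
  \E(RP^m)=\E\bigl((R\circ\varphi_{-\gamma})\,W^m\bigr).
\]
The degree of $R\circ\varphi_{-\gamma}$ is at most $3\deg R$, which gives the
vanishing. For $R=W^k$ and $m=3k$, only the monomial $Z^{3k}$ of
$R\circ\varphi_{-\gamma}$ contributes, and the value is
$(-\gamma^2/2)^k(3k)!$. The last assertion is the case $R=1$.
\end{proof}

We will use the following fact twice.
\begin{equation}\label{eq:exp}
\text{If $h\in t\C[[t]]$ and both $h$ and $e^h$ are algebraic over $\C(t)$,
then $h=0$.}
\end{equation}
Indeed, on the compact Riemann surface of $\C(t,h,e^h)$ the differential
$dh=d(e^h)/e^h$ has at most simple poles. Thus $h$ has no pole and is
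constant.

\section{Triangular cubics}\label{sec:triangular}

Call $P$ \emph{triangular} if, in some null coordinates,
\begin{equation}\label{eq:triangular}
  P=W\,a(Z)+T^2b(Z)+T\,c(Z)+e(Z)
\end{equation}
for polynomials $a,b,c,e$ in one variable.

\begin{lemma}[Triangular case]\label{lem:triangular}
A triangular polynomial of degree at most three with vanishing moments is of
type \textup{(a)} or \textup{(b)}.
\end{lemma}

\begin{proof}
Let $z\in t\C[[t]]$ be the solution of $z=t\,a(z)$. By \eqref{eq:moments} and
Lagrange inversion, for every polynomial $F$,
\[
  \E\bigl(e^{tWa(Z)}F(Z)\bigr)=\sum_{k\ge0}t^k[Z^k]\bigl(a^kF\bigr)
  =\frac{F(z)}{1-ta'(z)}
\]
as formal series in $t$. Apply this coefficientwise and then take the
expectation in $T$. We obtain
\begin{equation}\label{eq:generating}
  \E\bigl(F(Z)e^{tP}\bigr)=\frac{F(z)\,e^{h}}{(1-ta'(z))\sqrt{1-2tb(z)}},
  \qquad h=te(z)+\frac{t^2c(z)^2}{2(1-2tb(z))}.
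\end{equation}
For $F=1$ the left side equals $1$. By \eqref{eq:exp},
\begin{equation}\label{eq:two}
  h=0,\qquad (1-ta'(z))^2(1-2tb(z))=1 .
\end{equation}

\emph{Case 1: $a(0)=0$.} Then $z=0$. The second equation gives
$a'(0)=b(0)=0$, and the first then gives $c(0)=e(0)=0$. Thus all weights of
$P$ are positive.

\emph{Case 2: $a(0)\ne0$.} Now $z$ is a formal parameter and $t=z/a(z)$, so
\begin{equation}\label{eq:identity}
  (a-za')^2(a-2zb)=a^3 \qquad\text{in }\C[z].
\end{equation}
Write $a=a_0+a_1z+a_2z^2$, so that $a-za'=a_0-a_2z^2$. If $a_2\ne0$, the two
distinct roots of $a_0-a_2z^2$ are roots of $a$. Comparing constant terms
gives $a=a_0-a_2z^2$, which is absurd. Hence $a_2=0$. Since $\deg b\le1$, the
left side of \eqref{eq:identity} now has degree at most two. This forces
$a_1=0$, and then $b=0$.

Rescale $Z$ and $W$ by reciprocal constants so that $a=1$. The equation $h=0$
becomes $e(Z)=-\frac12Zc(Z)^2$. As $\deg e\le3$, we have $c=c_0+\gamma Z$. In
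the null coordinates
\[
  Z,\qquad W'=W+c_0T-\tfrac12c_0^2Z,\qquad T'=T-c_0Z
\]
we get $P=W'+\gamma ZT'-\frac12\gamma^2Z^3$. This is of type (b) if
$\gamma\ne0$. If $\gamma=0$, it is of type (a) after exchanging $Z$ and $W'$.
\end{proof}

\section{An obstruction at infinity}\label{sec:infinity}

In this section $n$ and the degree of $P\ne0$ are arbitrary. Fix any linear
forms $T_1,\dots,T_r$ on $\C^n$. Put $Y=\PP^n\times(\PP^1)^r\times\PP^1$ and
\[
  \iota:\C^n\longrightarrow Y\times\C,\qquad
  \iota(x)=\bigl(x,T_1(x),\dots,T_r(x),Q(x),P(x)\bigr).
\]
Denote the coordinates after $x$ by $t_1,\dots,t_r,q,y$. Let $\Gamma$ be the
closure of the image of $\iota$, and let $\Gamma_0$ be the subset of $\Gamma$
where $y=0$ and $q\ne\infty$. Write $dx=dx_1\wedge\dots\wedge dx_n$. We call a
point $\xi\in\Gamma_0$
\begin{itemize}
\item \emph{polar} if it lies in the image of a prime divisor $E$, on a smooth
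variety proper and birational over $\Gamma$, such that $\ord_EP>0$ and
$\ord_E(dx)<0$;
\item \emph{critical} if there are sequences $x^{(k)}\in\C^n$ and
$\varepsilon_k\to0$ such that $\iota(x^{(k)})\to\xi$ and
$\nabla P(x^{(k)})-\varepsilon_k\nabla Q(x^{(k)})\to0$.
\end{itemize}
Since $dx$ is regular on $\C^n$, polar points lie over the hyperplane at
infinity of $\PP^n$.

\begin{proposition}[Obstruction at infinity]\label{prop:infinity}
If $P\ne0$ has vanishing moments, then some point of $\Gamma_0$ is both polar
and critical.
\end{proposition}

The proof uses algebraic $\cD$-modules, and we first state the facts needed.
Let $X$ be smooth, let $\cM$ be a holonomic module on $X\times\C$, and put
$\theta=\partial_yy$. A \emph{$V$-filtration} of $\cM$ is an exhaustive
decreasing filtration by coherent $\cD_X[y,\theta]$-modules $V^\alpha$,
indexed discretely and left continuously by $\alpha\in\mathbb Q$, such that
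\[
  yV^\alpha\subset V^{\alpha+1}\ \text{(with equality for $\alpha\gg0$)},
  \qquad \partial_yV^\alpha\subset V^{\alpha-1},
\]
and such that $\theta-\alpha$ is nilpotent on $V^\alpha/V^{>\alpha}$. The
first two facts below do not require regularity; see \cite{LM,MM}. The third is
\cite[Thm.~3.2]{Ginsburg}.
\begin{enumerate}
\item[(D1)] A $V$-filtration is unique if it exists. It induces the
$V$-filtrations of all coherent submodules and quotients.
\item[(D2)] Let $f:X\to X'$ be a morphism of smooth varieties such that
$f\times\mathrm{id}$ is proper on the support of $\cM$. If $\cM$ has a
$V$-filtration, so does $\mathcal H^0(f\times\mathrm{id})_+\cM$. Its term of
index $\alpha$ is the image of the zeroth cohomology of the direct image of
$V^\alpha\cM$.
\item[(D3)] Let $j$ be the inclusion of the complement of a hypersurface
$\{g=0\}$, and let $\mathcal N$ be regular holonomic on that complement. Every
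point of the characteristic variety $\Ch(j_+\mathcal N)$ is a limit of
covectors $\eta_k+s_k\,dg/g$ with $\eta_k\in\Ch(\mathcal N)$ and $s_k\to0$.
\end{enumerate}
A top-degree form on $X$ with values in $\cM$ has a natural image, which is a
top-degree form on $X'$ with values in the direct image. By (D2), this
operation preserves the property of having values in $V^{>0}$.

We need the following exponentially twisted version of the usual normal
crossing computation.

\begin{lemma}[Normal crossings]\label{lem:nc}
Let $B$ be a simple normal crossing divisor on a smooth variety $X$. Let
$P:X\to\C$ and $Q:X\to\PP^1$ be morphisms such that $B$ contains the zeros of
$P$ and the poles of $Q$. Consider the graph module
\[
  \widetilde\cM=\cO_X(*B)[s]\,P^se^{-Q},
\]
on which $\theta=-s$ and $y$ acts by $s\mapsto s+1$. Let
$\cL_\alpha\subset\cO_X(*B)$ be defined by the inequalities
\[
  \ord_EF+1\ge\alpha\ord_EP,
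\]
where $E$ runs over the components of $B$ on which $P$ vanishes and $Q$ has no
pole. Then
\[
  V^\alpha\widetilde\cM=\cD_X[s]\cdot\cL_\alpha P^se^{-Q}.
\]
In particular, $V^\alpha\widetilde\cM$ is stable under multiplication by $Q$.
\end{lemma}

\begin{proof}
Call the right side $U^\alpha$. This filtration is exhaustive, decreasing,
discrete and left continuous. Since $P\cL_\alpha=\cL_{\alpha+1}$, we have
$yU^\alpha=U^{\alpha+1}$ and
$\partial_yU^{\alpha+1}=\theta U^\alpha\subset U^\alpha$. It remains to check
coherence and nilpotence, and we may do so \'etale locally.

Choose coordinates with $B=\{z_1\cdots z_l=0\}$ and $P=z^a\cdot\text{unit}$.
If $Q$ has a pole at the point, arrange that $Q=z^{-b}$. Otherwise put $b=0$.
Let $J=\{i:a_i>0,\ b_i=0\}$. If $J\ne\emptyset$, absorb the unit of $P$ into
one coordinate indexed by $J$, so that $P=z^a$. For $b_i=0$ the operator
$\nabla_i=\partial_i+\partial_iQ$ has regular coefficients. Put
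$m_\nu=z^\nu P^se^{-Q}$ for $\nu\in\mathbb Z^l$.

\smallskip\noindent\emph{Coherence.} If $b_i>0$, then
\[
  \Bigl(z_i\partial_i-\nu_i-s\frac{z_i\partial_iP}{P}\Bigr)m_\nu
  =b_i\,m_{\nu-b}.
\]
If $i\le l$ and $a_i=b_i=0$, then
\[
  \Bigl(\nabla_i-s\frac{\partial_iP}{P}\Bigr)m_\nu=\nu_i\,z_i^{-1}m_\nu .
\]
Both operators belong to $\cD_X[s]$. It follows that $U^\alpha$ is generated by
the single element $m_\nu$ with $\nu_i=\lceil\alpha a_i\rceil-1$ for $i\in J$
and $\nu_i=-1$ for $i\notin J$.

\smallskip\noindent\emph{Nilpotence.} For this generator let
$I=\{i\in J:\nu_i+1=\alpha a_i\}$. Then $\prod_{i\in I}z_i\cdot m_\nu$ lies in
$U^{>\alpha}$, and
\[
  \Bigl(\prod_{i\in I}\nabla_i\Bigr)\Bigl(\prod_{i\in I}z_i\cdot m_\nu\Bigr)
  =(s+\alpha)^{|I|}\Bigl(\prod_{i\in I}a_i\Bigr)m_\nu .
\]
So $\theta-\alpha=-(s+\alpha)$ is nilpotent on $U^\alpha/U^{>\alpha}$.

Finally, $\cL_\alpha$ allows arbitrary poles along the polar divisor of $Q$.
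The Leibniz rule then gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinity}]
Suppose that no point of $\Gamma_0$ is both polar and critical. The map $\iota$
is a closed embedding followed by the inclusion of the complement of the
hyperplane at infinity. Hence
\[
  \cM=\iota_+\bigl(\cO_{\C^n}e^{-Q}\bigr)
\]
is a single holonomic module on $Y\times\C$. It has no $y$-torsion, because
$P\ne0$. Let $\omega$ be the image of $e^{-Q}dx$, a top-degree form on $Y$
with values in $\cM$.

Choose a projective resolution $\rho:X\to\Gamma$ that is an isomorphism over
$U=\C^n\setminus\{P=0\}$ and for which $B=X\setminus U$ is a simple normal
crossing divisor. The direct image of the module $\widetilde\cM$ of Lemma
\ref{lem:nc} is $\cM[y^{-1}]$. By (D2) and (D1), both $\cM[y^{-1}]$ and $\cM$
have $V$-filtrations, and $V^\alpha\cM=\cM\cap V^\alpha\cM[y^{-1}]$. We claim
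that
\begin{equation}\label{eq:positive}
  \omega\text{ has values in }V^{>0}\cM .
\end{equation}
This needs checking only near points $\xi\in\Gamma$ with $y=0$.

\smallskip\noindent\emph{Points of $\Gamma_0$ that are not polar.} Over a
neighbourhood of $\xi$, the form $dx$ has no pole along any component of $B$
on which $P$ vanishes. By Lemma \ref{lem:nc}, $P^se^{-Q}dx$ has values in
$V^{>0}\widetilde\cM$ there. Now apply (D2).

\smallskip\noindent\emph{Polar points.} Such a point $\xi$ lies at infinity
and is not critical. We first show that $dy\notin\Ch(\cM)$ at $\xi$.

Since $q$ is regular at $\xi$, the modules $\cM$ and $\iota_+\cO_{\C^n}$ have
the same characteristic variety near $\xi$. After renumbering, $g=1/x_1$ and
$u_j=x_j/x_1$, $j\ge2$, are coordinates on $\PP^n$ near the image of $\xi$.
If $dy$ were characteristic, (D3) would give points of $\iota(\C^n)$ tending
to $\xi$, and covectors at those points, with
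\[
  \lambda(dy-dP)+\mu(dq-dQ)+\sum_j\mu_j(dt_j-dT_j)+\sigma\frac{dg}{g}
  \longrightarrow dy,\qquad \sigma\to0 .
\]
The components along the factors other than $\PP^n$ give $\lambda\to1$,
$\mu\to0$ and $\mu_j\to0$. (If $t_j\to\infty$, they even give
$\mu_jt_j^2\to0$.) The component along $\PP^n$ tends to zero in the frame
$dg,du_2,\dots,du_n$. These forms, and also $dg/g$, tend to zero in the frame
$dx_1,\dots,dx_n$. Hence $\lambda\nabla P+\mu\nabla Q\to0$. This makes $\xi$
critical, a contradiction.

Thus $\{y=0\}$ is noncharacteristic for $\cM$ near $\xi$. Each local section
$m$ is therefore killed by an operator
$\partial_y^k+\sum_{j<k}A_j\partial_y^j$, where the $A_j$ involve no
derivative in $y$. Multiplication by $y^k$ gives, locally,
\[
  (\theta-1)\cdots(\theta-k)\,m\in y\,\cD_Y[y,\theta]\,m .
\]
The operator on the left is invertible on $V^\alpha/V^{>\alpha}$ for
$\alpha<1$, so $m\in V^1$. This proves \eqref{eq:positive} near $\xi$.

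\smallskip\noindent\emph{Points with $q=\infty$.} By Lemma \ref{lem:nc},
$V^{>0}\widetilde\cM$ equals its localization along the poles of $Q$. Direct
images commute with this localization. By (D2), $V^{>0}\cM[y^{-1}]$ is
therefore stable under multiplication by $q$. The first two cases show that the
class of $\omega$ modulo $V^{>0}$ is supported on $\{q=\infty\}$. So
$q^{-k}\omega$ has values in $V^{>0}$ near $\xi$ for some $k$, and hence so
does $\omega$. This completes the proof of \eqref{eq:positive}.

\smallskip\noindent\emph{Conclusion.} Take the direct image under the proper
map $Y\times\C\to\C$. Its zeroth cohomology is the module
\[
  N=\Omega^n[\partial_y]\big/
  \bigl(d-dQ\wedge{}-\partial_y\,dP\wedge{}\bigr)\Omega^{n-1}[\partial_y]
\]
over the Weyl algebra $D=\C\langle y,\partial_y\rangle$. Here $\Omega^\bullet$
denotes polynomial forms on $\C^n$, and $y[F\,dx]=[PF\,dx]$. By
\eqref{eq:positive} and (D2), $[dx]\in V^{>0}N$.

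By \eqref{eq:parts}, there is a linear functional $\ell$ on $N$ that kills
$\partial_yN$ and satisfies $\ell([F\,dx])=\E(F)$. Define
\[
  \Lambda:N\to\C[[t]],\qquad \Lambda(v)=\sum_{m\ge0}\ell(y^mv)\frac{t^m}{m!}.
\]
This map is $D$-linear if $y$ acts on the target as $d/dt$ and $\partial_y$ as
multiplication by $-t$. Vanishing moments mean that $\Lambda([dx])=1$. So
$D[dx]$ maps onto $\C[t]\cong D/Dy$, with $[dx]$ going to $1$. But
$V^{>0}(D/Dy)=0$. By (D1), this contradicts $[dx]\in V^{>0}N$.
\end{proof}

\section{Cubics at infinity}\label{sec:cubics}

We return to $n=3$. Fix null coordinates $Z,W,T$, and suppose that $T$ is one
of the forms $T_j$ used to define $\Gamma$. Let $\xi\in\Gamma_0$ lie over the
point at infinity of the $W$-axis $\{Z=T=0\}$. We treat separately the cases
where $T$ is finite and infinite at $\xi$.

\begin{lemma}[$T$ finite]\label{lem:finite}
If $\xi$ is polar and $T(\xi)\ne\infty$, then all monomials of $P$ have
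positive weight.
\end{lemma}

\begin{proof}
The functions $v=1/W$, $T$ and $q$ are regular at $\xi$. They generate the
function field, since $Z=(q-\frac12T^2)v$. Up to a nonzero constant,
\[
  dx=\frac{dv}{v}\wedge dT\wedge dq .
\]
Let $E$ be a divisor as in the definition of a polar point. Then $v,T,q$ are
regular at the generic point of $E$. The form $dx$ can have a pole along $E$
only if $v$ vanishes on $E$ and $dT\wedge dq$ restricts to a nonzero form on
$E$. So the centre of $E$ in the affine space with coordinates $v,T,q$ is the
whole plane $v=0$. Thus $\ord_E$ is the $v$-adic valuation.

Now
\[
  Z^aW^bT^c=v^{a-b}\bigl(q-\tfrac12T^2\bigr)^aT^c ,
\]
and the polynomials $(q-\frac12T^2)^aT^c$ are linearly independent. Hence
$\ord_EP$ is the least weight occurring in $P$. It is positive by the choice
of $E$.
\end{proof}

\begin{lemma}[$T$ infinite]\label{lem:infinite}
Suppose that $\deg P\le3$ and that none of $W^3$, $W^2Z$, $W^2T$ occurs in
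$P$. If $\xi$ is critical and $T(\xi)=\infty$, then $P$ is triangular.
\end{lemma}

\begin{proof}
All estimates are taken along a sequence as in the definition of a critical
point. We write $f\asymp g$ if $|f/g|$ is bounded above and below by positive
constants. We have $T\to\infty$ and $T=o(W)$. Since $Q$ is bounded,
$ZW\sim-T^2/2$, and so $Z=o(T)$. Moreover,
\begin{equation}\label{eq:estimates}
  P\to0,\qquad P_W=o(1+|Z|),\qquad P_Z=o(W),\qquad P_T=o(T).
\end{equation}

Write $P=\kappa W^2+WA(Z,T)+C(Z,T)$, with $\deg A\le2$ and $\deg C\le3$. Both
$C_Z$ and $C_T$ are $O(T^2)=o(WT)$. By \eqref{eq:estimates}, $A_Z$ and $A_T$
are then $o(T)$. So neither $ZT$ nor $T^2$ occurs in $A$, and
\[
  A=\alpha Z^2+\beta T+(\text{an affine function of }Z).
\]
Let $c_0$ and $c_1$ be the coefficients of $T^3$ and $ZT^2$ in $C$. Then
\begin{align}
  P_T&=\beta W+3c_0T^2+2c_1ZT+O(|Z|^2+|T|),\label{eq:PT}\\
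  P_Z&=2\alpha ZW+c_1T^2+O(|W|+|ZT|).\label{eq:PZ}
\end{align}

\smallskip\noindent\emph{We have $\kappa=0$.} Otherwise the estimate for $P_W$
gives $2\kappa W\sim-\alpha Z^2$. Thus
\[
  \alpha\ne0,\qquad Z\to\infty,\qquad W\asymp Z^2,\qquad T^2\asymp Z^3 .
\]
In \eqref{eq:PT}, the monomials $T^2$ and $ZT$ have sizes $|Z|^3$ and
$|Z|^{5/2}$, while everything else, including $P_T$, is $O(Z^2)$. Hence
$c_0=c_1=0$. Now \eqref{eq:PZ} gives $P_Z\sim2\alpha ZW$, contradicting
$P_Z=o(W)$.

\smallskip\noindent\emph{We have $\beta=0$.} Otherwise $A=P_W=o(1+|Z|)$ gives
$\beta T\sim-\alpha Z^2$. Thus
\[
  \alpha\ne0,\qquad Z\to\infty,\qquad T\asymp Z^2,\qquad W\asymp Z^3 .
\]
Equation \eqref{eq:PT} reads $P_T=3c_0T^2+O(Z^3)$, so $c_0=0$. Since
$WA=o(Z^4)$, we then have $P=c_1ZT^2+O(Z^4)$, and $P\to0$ forces $c_1=0$.
Again \eqref{eq:PZ} gives $P_Z\sim2\alpha ZW$, a contradiction.

\smallskip
With $\kappa=\beta=0$, equation \eqref{eq:PT} gives $P_T=3c_0T^2+o(T^2)$. Hence
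$c_0=0$, and $P$ has the form \eqref{eq:triangular}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Lemma \ref{lem:families} shows that (a) and (b) have vanishing moments, and it
supplies the sharp bound for mixed moments. Conversely, let $P$ have vanishing
moments and degree at most three.

If $\deg P\le1$, the equations $\E(P)=\E(P^2)=0$ say that $P$ is zero or an
isotropic linear form. It is then of type (a). So assume that $d=\deg P$ is
$2$ or $3$, and let $P_d$ be the leading form of $P$.

\smallskip\noindent\emph{Step 1: the choice of $\Gamma$.} Let $S\subset\PP^2$
be the set of points of the conic $\{Q=0\}$ at which $\nabla P_d$ vanishes. It
is finite, since otherwise $Q^2$ would divide $P_d$. For each $e\in S$, Witt's
theorem provides null coordinates $Z_e,W_e,T_e$ whose $W$-axis has direction
$e$. Form $\Gamma$ using the linear forms $T_e$, $e\in S$.

\smallskip\noindent\emph{Step 2: locating the obstruction.} Proposition
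\ref{prop:infinity} gives a point $\xi\in\Gamma_0$ that is polar and critical.
Being polar, it lies over a point $e$ of the plane at infinity. Along a
sequence exhibiting $\xi$ as critical, $Q$ is bounded and $\nabla P=o(|x|)$.
Dividing by $|x|^2$ and $|x|^{d-1}$ respectively gives $Q(e)=0$ and
$\nabla P_d(e)=0$. Thus $e\in S$. In the coordinates attached to $e$, none of
$W^3$, $W^2Z$, $W^2T$ occurs in $P$.

\smallskip\noindent\emph{Step 3: classification.} If $T_e$ is finite at $\xi$,
then $P$ is of type (a) by Lemma \ref{lem:finite}. Otherwise $P$ is triangular
by Lemma \ref{lem:infinite}, and Lemma \ref{lem:triangular} shows that it is
of type (a) or (b). \qed

\section{Remarks and corollaries}\label{sec:remarks}

We include the elementary quadratic case for completeness.

\begin{lemma}[Quadratics]\label{lem:quadratic}
$\GMC(n,2)$ holds for every $n$.
\end{lemma}

\begin{proof}
Let $P=\frac12x^{\mathsf T}Hx+b^{\mathsf T}x+c$ have vanishing moments, with
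$H$ symmetric. Put $\Sigma=(I-tH)^{-1}$. Completing the square gives the formal
identity
\[
  \E(Re^{tP})=\det(I-tH)^{-1/2}
  \exp\bigl(tc+\tfrac12t^2b^{\mathsf T}\Sigma b\bigr)\,R_t .
\]
Here $R_t$ is the Gaussian expectation of $R$ with mean $t\Sigma b$ and
covariance $\Sigma$. It is a polynomial in $t$ and the entries of $\Sigma$.
Taking $R=1$ and applying \eqref{eq:exp} shows that the exponent vanishes and
that $\det(I-tH)=1$. So $\Sigma$ has polynomial entries, and
$\E(Re^{tP})=R_t$ is a polynomial in $t$. This is \eqref{eq:gmc}.
\end{proof}

\begin{corollary}[All dimensions and degrees]\label{cor:table}
$\GMC(n,d)$ holds if and only if $n\le2$, or $d\le2$, or $(n,d)=(3,3)$.
\end{corollary}

\begin{proof}
The positive cases are given by \cite[Prop.~4.2]{DvdEZ},
\cite[Thm.~1]{Wilson}, Lemma \ref{lem:quadratic} and Theorem \ref{thm:main}.
Every other pair satisfies either $n\ge4$ and $d\ge3$, or $n\ge3$ and $d\ge4$.
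The counterexamples of \cite{Long} cover these.
\end{proof}

The obstruction at infinity also restricts counterexamples in the range where
the conjecture fails.

\begin{corollary}[Leading forms]\label{cor:leading}
If $P\in\C[x_1,\dots,x_n]$ has degree $d\ge2$ and vanishing moments, then the
gradient of its leading form vanishes at some nonzero vector $e$ with
$Q(e)=0$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:infinity} with $r=0$ and argue as in Step 2 of
Section \ref{sec:proof}.
\end{proof}

\begin{remark}[What changes in degree four]
The bound $\deg b\le1$ was essential in solving \eqref{eq:identity}. Once
$\deg b=2$ is allowed, that identity has the solution $a=1+z$,
$b=-\frac12(1+z)(2+z)$. This gives Long's quartic
\[
  P=(1+Z)\bigl(W-\tfrac12(2+Z)T^2\bigr).
\]
Formula \eqref{eq:generating} yields $\E(e^{tP})=1$ and
$\E(Ze^{tP})=t/(1-t)$. Thus $\E(P^m)=0$ but $\E(ZP^m)=m!$ for all $m\ge1$.
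\end{remark}

\end{document}
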